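\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
\large\bfseries Sharp obstructions to acute triangulations in dimension four
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Kopczy\'nski, Pak and Przytycki showed that the $4$--cube has no acute triangulation, and that $\R^4$ has none with dihedral angles bounded away from $\pi/2$. We extend the first result to a sharp inequality for all convex $4$--polytopes. This proves their conjecture on the $16$--, $24$-- and $120$--cell, and determines the regular and the simple polytopes with acute triangulations in every dimension $n\ge4$. We replace the second result by an optimal finite bound. If a triangulation with dihedral angles at most $\pi/2-\eps$ covers a ball in $\R^4$, then $O(\eps^{-3})$ simplices meet the concentric ball of half the radius, and this order is attained. We also show that the angles of any acute triangulation of $\R^4$ come within $\exp(-c\sqrt{\log R})$ of $\pi/2$ inside the ball of radius $R$.
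\end{abstract}

\section{Introduction}

A simplex is \emph{acute} if all its dihedral angles are smaller than $\pi/2$, and an \emph{acute triangulation} is a face-to-face decomposition into such simplices. These triangulations are of interest in classical geometry and in the finite element method; see the survey \cite{BKKS}. Their existence depends strongly on the dimension.

In dimension three, Eppstein, Sullivan and \"Ung\"or \cite{ESU} found acute triangulations of the whole space. The cube was treated by VanderZee, Hirani, Zharnitsky and Guoy \cite{VH} and, independently, by Kopczy\'nski, Pak and Przytycki \cite{KPP}. In dimension five and higher, an acute triangulation has no interior vertex; see \cite{Kri} and \cite[Corollary 4.5]{KPP}.

Dimension four is the borderline case, and the two main obstructions there are due to \cite{KPP}. First, there is no periodic acute triangulation of $\R^4$, and hence none of the $4$--cube. Second, there is no acute triangulation of $\R^4$ with angles bounded away from $\pi/2$. The first obstruction applies only to polytopes that tile space by reflections. Accordingly, the authors of \cite[Section 6.2]{KPP} asked for a criterion for general $4$--polytopes, and conjectured that the $16$--cell, the $24$--cell and the $120$--cell have no acute triangulation. The second obstruction is proved through parabolicity of infinite graphs, and gives no bound on finite configurations. Later work on the combinatorial side \cite{KNS} concerns closed $4$--manifolds.

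\medskip

We strengthen both obstructions. For a convex $4$--polytope $P$, let $f_i(P)$ be the number of its $i$--faces. Put
$$a(P)=\sum_F\,(n_F-2),$$
where $F$ runs over the $2$--faces at which the dihedral angle of $P$ is acute, and $n_F$ is the number of sides of $F$.

\begin{main}[Theorem \ref{polytope}]\label{A}
Suppose that a convex $4$--polytope $P$ has an acute triangulation with $s_j$ vertices in the relative interiors of $j$--faces of $P$, for $1\le j\le4$. Then
$$5f_0(P)+2s_1+3s_2+6s_3+10s_4\ \le\ f_3(P)+a(P)+10.$$
\end{main}

Equality holds for an acute simplex, and for the $600$--cell coned from its center. For the cube, the left side is at least $80$ and the right side is $18$. The inequality has consequences in all higher dimensions, and the first of them contains the conjecture above.

\begin{main}[Corollaries \ref{finite}--\ref{regular}]\label{B}
Let $P$ be a convex polytope of dimension $n\ge4$.
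\begin{enumerate}
\item[(i)] If $P$ is regular, then it has an acute triangulation if and only if it is a simplex or the $600$--cell.
\item[(ii)] If $P$ is simple and has an acute triangulation, then $P$ is a simplex and the triangulation is trivial.
\item[(iii)] The number of vertices of an acute triangulation of $P$ is bounded in terms of the face lattice of $P$. In particular, the existence of such a triangulation is decidable when $P$ has algebraic coordinates.
\end{enumerate}
\end{main}

We now turn to the second obstruction. Write $B_r$ for the closed ball of radius $r$ about the origin of $\R^4$.

\begin{main}[Corollary \ref{count} and Theorem \ref{star}]\label{C}
If a triangulation with all dihedral angles at most $\pi/2-\eps$ covers $B_2$, then at most $C\eps^{-3}$ of its simplices meet $B_1$. For every small $\eps>0$ there is such a triangulation in which at least $c\eps^{-3}$ simplices meet $B_1$.
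\end{main}

In the examples all simplices share one vertex. So, up to a constant factor, the whole of $B_1$ meets no more simplices than can meet at a single point. Rescaling recovers the second obstruction of \cite{KPP}. The proof tolerates some non-acute simplices, and shows for instance that an absolute positive proportion of the simplices in any triangulation of the $4$--cube are not acute (Corollary~\ref{cube}).

Finally, we estimate how fast an acute triangulation of $\R^4$ has to degenerate. Following \cite{KPP}, call a $4$--dimensional triangulation \emph{rich} if every interior triangle lies in at least five simplices. Acute triangulations are rich. The \emph{distortion} of a $4$--simplex $T$ is $(\diam T)^4/\vol T$.

\begin{main}[Theorems \ref{rate} and \ref{example}]\label{D}
For a rich triangulation of $\R^4$, let $D(R)$ be the largest distortion of a simplex meeting $B_R$. Then $D(R)\ge\exp(c\sqrt{\log R})$ for all large $R$, and there is a rich triangulation with $D(R)\le\exp(C\sqrt{\log R})$ for all large $R$.

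In particular, in any acute triangulation of $\R^4$ and for all large $R$, some simplex meeting $B_R$ has a dihedral angle larger than $\pi/2-\exp(-c\sqrt{\log R})$.
\end{main}

Thus the rate is optimal for rich triangulations, the class to which the method of \cite{KPP} applies. We do not prove that it is attained by an acute triangulation; see Subsection~\ref{open rate}.

\medskip

Section~\ref{construction} contains the examples for Theorem~\ref{C}. In the short Section~\ref{DS} we derive a local form of the Dehn--Sommerville equations. We apply it to polytopes in Section~\ref{polytopes}, proving Theorems~\ref{A} and~\ref{B}, and to subsets of $\R^4$ in Section~\ref{space}, proving the rest of Theorem~\ref{C} and Theorem~\ref{D}.

\medskip\noindent\textbf{Convention.}
Triangulations are locally finite simplicial complexes with straight simplices. The unqualified word \emph{simplex} means one of top dimension. The \emph{degree} $k(t)$ of a face $t$ of codimension two is the number of simplices containing it. The letters $c,C,C_1,C_2$ denote absolute positive constants, and $c,C$ may change from line to line. Results of \cite{KPP} are numbered as in the arXiv version.

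\section{Acute stars with many simplices}\label{construction}

In this section we prove the lower bound in Theorem~\ref{C}.

\begin{theorem}[part of Theorem \ref{C}]\label{star}
For every sufficiently small $\eps>0$ there is a triangulation covering $B_2$ with at least $c\eps^{-3}$ simplices, all having the origin as a vertex, and with all dihedral angles at most $\pi/2-\eps$.
\end{theorem}

We use the tetrahedra of the Friauf--Laves structure C15, which gives one of the acute triangulations of $\R^3$ in \cite{ESU}. The idea of decorating the $600$--cell with this structure comes from the physics literature; see Sadoc and Mosseri \cite{SM}. We have to check that the decoration survives projection to the sphere.

Let $\Theta$ be the truncated tetrahedron with unit edges. Its center is at distance $\sqrt{11/8}$ from its vertices and at distance $d=\sqrt6/4$ from its hexagonal faces. There are three \emph{model tetrahedra}:
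\begin{itemize}
\item $G_1$ is the regular tetrahedron with unit edges;
\item $G_2$ is the cone from the center of $\Theta$ over a triangular face;
\item $G_3$ is spanned by the centers of two copies of $\Theta$ that share a hexagon, and by one side of that hexagon.
\end{itemize}
For a vertex of a tetrahedron, let $h$ be the altitude from it and $\rho$ the circumradius of the opposite face. A direct computation gives the following values.
$$
\begin{array}{c|c|c}
 & \text{cosines of dihedral angles} & \text{ratios } h/\rho\\ \hline
G_1 & 1/3 & \sqrt2\\
G_2 & \sqrt{2/27},\ \ 7/18 & 5/\sqrt8,\ \ 10\sqrt2/11\\
G_3 & 1/2,\ \ 1/3,\ \ 1/\sqrt{12} & 12\sqrt2/11,\ \ 8\sqrt3/11
\end{array}
$$
All the cosines exceed $1/4$, and all the ratios exceed $5/4$. Call a tetrahedron \emph{good} if it is acute and has its circumcenter in its interior.

\begin{lemma}\label{good}
If the singular values of a linear map $M$ lie in an interval $[\sigma,5\sigma/4]$ with $\sigma>0$, then the image under $M$ of each model tetrahedron is good.
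\end{lemma}

\begin{proof}
We may take $\sigma=4/5$. The matrix $Q=M^{-1}M^{-T}$ has eigenvalues in $[1,25/16]$, so it differs from $\frac{41}{32}I$ by an operator of norm at most $\frac9{32}$. If $n,n'$ are inward unit normals to two faces of the model, then
$$\langle M^{-T}n,M^{-T}n'\rangle=\langle n,Qn'\rangle\le-\tfrac{41}{32}\cdot\tfrac14+\tfrac9{32}<0 .$$
Hence the image is acute.

Its faces are then acute triangles, so their circumcircles are their smallest enclosing circles. Consequently $M$ does not increase $\rho$. It multiplies $h$ by at least $4/5$, so $h>\rho$ at every vertex of the image. Each vertex therefore lies outside the ball whose equator is the circumcircle of the opposite face. This means that the vertex and the circumcenter lie strictly on the same side of that face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Let $m$ be a large integer. Take the $600$--cell centered at the origin, with edges of length $2m+1$.

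\medskip\noindent\textbf{Step 1.}
On each facet use barycentric coordinates with sum $2m+1$, and cut along the planes where some coordinate is an even integer. The cuts agree on common faces. Each cell is a translate of
$$\{y:\ 0\le y_i\le2,\ y_1+y_2+y_3+y_4=s\},\qquad s\in\{1,3,5,7\}.$$
It is a copy of $G_1$ for $s=1,7$, and of $\Theta$ for $s=3,5$. Every hexagon is shared by two copies of $\Theta$.

Keep the copies of $G_1$, and cone the triangular faces of each $\Theta$ from its center. For each hexagon, take the six tetrahedra spanned by the two adjacent centers and one side. This gives at least $cm^3$ tetrahedra. Each is a model tetrahedron inside one facet, except when its hexagon lies in a $2$--face of the $600$--cell. In that case we call it \emph{exceptional}.

\medskip\noindent\textbf{Step 2.}
Project all vertices radially to the unit sphere, and span straight tetrahedra on the images. We claim that each of them, after scaling by a factor of order $m$, is within $O(1/m)$ of an affine image of a model, where the linear part has singular values in $[0.86,1.06]$.

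Let $x$ be a point of a facet. At bounded distance from $x$, the map $y\mapsto|x|\,y/|y|$ agrees up to $O(1/m)$ with $y\mapsto x+L(y-x)$, where $L$ is the orthogonal projection onto $x^\perp$. On the facet, $L$ has singular values $1,1,\cos\varphi$, where $\varphi$ is the angle between $x$ and the normal to the facet. Here $\cos\varphi$ is at least the ratio of the inradius of the $600$--cell to its circumradius, namely
$$\Big(1-\tfrac38\big(\tfrac{\sqrt5-1}{2}\big)^2\Big)^{1/2}>0.92 .$$
This proves the claim for tetrahedra that are not exceptional.

For an exceptional tetrahedron, let $x$ be the center of its hexagon. Let $\Pi$ be the linear plane parallel to the hexagon, and let $\nu$ be the unit normal to $\Pi$ pointing into one of the two facets. Write
$$L\nu=u+\beta\nu',\qquad u\in L\Pi,\quad \nu'\perp L\Pi,\quad|\nu'|=1,\quad\beta>0 .$$
Since $\beta=\min_{w\in\Pi}|L(\nu+w)|$, we have $0.92\le\beta\le1$. On the facet, $L^TL$ is within $(1-0.92^2)/2$ of a scalar operator. So for $w\in\Pi$ we have $|\langle u,Lw\rangle|=|\langle\nu,L^TLw\rangle|\le(1-0.92^2)|w|/2$, and hence
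$$|u|\le\frac{1-0.92^2}{2\cdot0.92}<0.084 .$$

The reflection in the hyperplane through the origin and the hexagon exchanges the two facets. Thus, relative to $x$ and up to $O(1/m)$, the two centers go to $du\pm d\beta\nu'$, and a vertex $w\in\Pi$ of the hexagon goes to $Lw$. Let $e\in\Pi$ be the unit vector towards the midpoint of the chosen side, which is at distance $\sqrt3/2=d\sqrt2$ from $x$. After translation by $-du$, the four image points are the images of the vertices of $G_3$ under the linear map
$$w+\lambda\nu\ \longmapsto\ Lw+\lambda\beta\nu'-\tfrac1{\sqrt2}\langle w,e\rangle\,u .$$
The first two terms define a map with singular values in $[0.92,1]$, and the last term has norm less than $0.06$. The claim follows.

Since $1.06/0.86<5/4$, Lemma~\ref{good} applies. Goodness is an open condition. So for large $m$ all the rescaled tetrahedra belong, up to congruence, to one compact family of good tetrahedra.

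\medskip\noindent\textbf{Step 3.}
The cones from the origin over these tetrahedra form a complete simplicial fan. This needs checking only at an exceptional hexagon. There, the midpoint of the two projected centers lies in the mirror hyperplane. In the picture of Step~2 it is at distance $d|u|+O(1/m)<0.06$ from $x$, so it is interior to the cone over the hexagon. Hence the six cones around the segment joining the centers fill the cones over the two hexagonal pyramids.

The simplices $T=\mathrm{conv}(0,G)$, where $G$ runs over the projected tetrahedra, therefore triangulate a polyhedron containing $B_{2/3}$. The origin projects orthogonally to the circumcenter $z$ of $G$. Let $\mu_1,\dots,\mu_4$ be the barycentric coordinates of $G$, extended to be constant in the normal direction. Let $\lambda_0$ be the barycentric coordinate of the origin in $T$. The other barycentric coordinates of $T$ are $\lambda_i=\mu_i-\mu_i(z)\lambda_0$. Since $\nabla\mu_i\perp\nabla\lambda_0$, we get
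\begin{align*}
-\langle\nabla\lambda_i,\nabla\lambda_0\rangle&=\mu_i(z)\,|\nabla\lambda_0|^2,\\
-\langle\nabla\lambda_i,\nabla\lambda_j\rangle&=-\langle\nabla\mu_i,\nabla\mu_j\rangle-\mu_i(z)\mu_j(z)\,|\nabla\lambda_0|^2 .
\end{align*}
We have $1\le|\nabla\lambda_0|\le 3/2$. By Step~2 we also have $c\le\mu_i(z)\le1$, $|\nabla\mu_i|\le Cm$ and $-\langle\nabla\mu_i,\nabla\mu_j\rangle\ge cm^2$ for $i\ne j$. So every dihedral angle of $T$ has cosine at least $c/m$. Take $m=\lfloor c/\eps\rfloor$ and dilate by $3$.
\end{proof}

\section{Dehn--Sommerville equations for induced subcomplexes}\label{DS}

The following identity localizes the computation in the proof of \cite[Theorem 4.1]{KPP}.

Let $\tau$ be a triangulated $4$--manifold, and let $A$ be a finite set of its interior vertices. Denote by $X$ the subcomplex induced on $A$, and by $N_j$ the number of simplices of $\tau$ with exactly $j$ vertices in $A$.

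\begin{lemma}\label{identity}
With $t$ running over the triangles that have at least two vertices in $A$,
$$20\,|A|+2\sum_t\big(k(t)-5\big)\ =\ 20\,\chi(X)+N_2-N_3 .$$
\end{lemma}

\begin{proof}
Let $x_i$ be the number of $i$--faces of $X$. Let $S_j$ be the sum of $k(t)-5$ over the triangles with exactly $j$ vertices in $A$.

The link of an edge of $X$ is a $2$--sphere. If it has $v$ vertices, then it has $2v-4$ triangles and its vertex degrees add up to $6v-12$. So the sum of $2(k(t)-5)$ over the triangles $t$ containing the edge is the number of simplices containing it, minus $20$. Summing over the edges of $X$ gives the first equation below. The other two count the simplices containing a triangle of $X$ and a tetrahedron of $X$, respectively:
\begin{align*}
2S_2+6S_3&=N_2+3N_3+6N_4+10N_5-20x_1,\\
S_3&=N_3+4N_4+10N_5-5x_2,\\
2x_3&=N_4+5N_5 .
\end{align*}
Subtract four times the second equation from the first, and use the third together with $x_4=N_5$. We obtain
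$$2(S_2+S_3)=N_2-N_3+20(-x_1+x_2-x_3+x_4),$$
which is the assertion.
\end{proof}

\section{Acute triangulations of convex polytopes}\label{polytopes}

We allow spherical polytopes here, because they occur as links in higher dimensions. A convex spherical polytope is assumed to lie in an open hemisphere.

\begin{theorem}[Theorem \ref{A}]\label{polytope}
Let $P$ be a convex Euclidean or spherical $4$--polytope. If it has an acute triangulation with $s_j$ vertices in the relative interiors of $j$--faces of $P$, then
\begin{equation}\label{ineq}
5f_0(P)+2s_1+3s_2+6s_3+10s_4\ \le\ f_3(P)+a(P)+10 .
\end{equation}
\end{theorem}

We first derive Theorem~\ref{B}. Recall that all faces of an acute simplex are acute \cite{Fie,Kri}. Hence an acute triangulation of a polytope induces one on each face. We also use the fact that a $3$--polytope $\Phi$ satisfies $\sum_{F\subset\Phi}(n_F-2)=2f_0(\Phi)-4$. Summing over the facets $\Phi$ of a $4$--polytope gives
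\begin{equation}\label{flags}
\sum_F(n_F-2)=\sum_\Phi\big(f_0(\Phi)-2\big),
\end{equation}
where $F$ runs over all $2$--faces.

\begin{cor}[Theorem \ref{B}(iii)]\label{finite}
Let $P$ be a convex polytope of dimension $n\ge4$. An acute triangulation of $P$ has at most $\frac12\sum_Q\big(f_3(Q)+a(Q)+10\big)$ vertices, where $Q$ runs over the $4$--faces of $P$. If $P$ has algebraic coordinates, the existence of an acute triangulation is decidable.
\end{cor}

\begin{proof}
An acute triangulation of a polyhedron of dimension at least five has no interior vertex \cite[Corollary 4.5]{KPP}. Applying this to the faces of $P$, we see that every vertex of the triangulation lies in a $4$--face. The bound now follows from \eqref{ineq}, and $a(Q)$ is at most the quantity \eqref{flags} for $Q$.

Only finitely many abstract complexes remain. For each of them, being realizable as an acute triangulation of $P$ is a first-order statement about real numbers. Such statements are decidable \cite{Tar}.
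\end{proof}

\begin{cor}[Theorem \ref{B}(ii)]\label{simple}
If a simple polytope $P$ of dimension $n\ge4$ has an acute triangulation, then $P$ is a simplex and the triangulation is trivial.
\end{cor}

\begin{proof}
Let $n=4$. Each vertex lies in four facets, so \eqref{flags} gives $a(P)\le4f_0(P)-2f_3(P)$. Then \eqref{ineq} yields
$$f_0(P)+f_3(P)+2(s_1+s_2+s_3+s_4)\le10 .$$
Thus $P$ is a simplex and all $s_j$ vanish.

For $n\ge5$, it follows that every $4$--face is a simplex containing no new vertex. A simple polytope whose $2$--faces are all triangles is a simplex. As in the previous proof, there are no new vertices outside the $4$--faces.
\end{proof}

\begin{cor}[Theorem \ref{B}(i)]\label{regular}
The regular polytopes of dimension $n\ge4$ that have an acute triangulation are the simplices and the $600$--cell.
\end{cor}

\begin{proof}
Regular simplices are acute. The cones from the center of the $600$--cell over its facets have dihedral angles $72^\circ$ and about $82.2^\circ$. The cubes and the $120$--cell are excluded by Corollary~\ref{simple}. The $16$--cell and the $24$--cell have $a(P)=0$, and $(f_0,f_3)$ equals $(8,16)$ and $(24,24)$, respectively. Both violate \eqref{ineq}.

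There remains the cross-polytope of dimension $n\ge5$. Given an acute triangulation, choose an $(n-5)$--simplex of it lying in an $(n-5)$--face of the polytope. Its link is an acute triangulation of a spherical $16$--cell. The dihedral angles of this $16$--cell are those of the cross-polytope, so they are obtuse. Again \eqref{ineq} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polytope}]
Let $\tau$ be the triangulation, and let $f_i^\p$ be the number of its boundary $i$--faces. Attach an abstract cone over $\p\tau$, and apply Lemma~\ref{identity} with $A$ the vertex set of $\tau$. Then $\chi(X)=1$ and $N_2=N_3=0$.

Each boundary triangle gains two simplices. There are $f_1^\p$ new triangles with two vertices in $A$, and their degrees add up to $6f_3^\p$. Since $\p\tau$ is a $3$--sphere, $f_2^\p=2f_3^\p$ and $f_1^\p=f_0^\p+f_3^\p$. So the new triangles contribute $2(6f_3^\p-5f_1^\p)=f_2^\p-10f_0^\p$. With degrees measured in $\tau$, the identity becomes
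\begin{equation}\label{ball}
20=20s_4+10f_0^\p+2\sum_{t\not\subset\p P}\big(k(t)-5\big)+\sum_{t\subset\p P}\big(2k(t)-5\big).
\end{equation}

The first sum is nonnegative. For the second, put $w_F=3$ if the dihedral angle of $P$ at the $2$--face $F$ is acute, and $w_F=1$ otherwise. A triangle in $F$ has degree at least $1$ in the first case and at least $2$ in the second, so it contributes at least $-w_F$. At any other boundary triangle the total angle is $\pi$. Such a triangle has degree at least $3$ and contributes at least $1$.

We now count these triangles. If $F$ has $p$ new vertices on its boundary and $q$ in its interior, then it contains exactly
$$n_F-2+p+2q$$
triangles. Next, let a facet $\Phi$ have $v=f_0(\Phi)+p$ vertices of $\tau$ on its boundary and $q$ in its interior. Order its tetrahedra so that each one after the first shares a triangle with an earlier one. This shows that there are at least $v+q-3$ of them. There are $2v-4$ triangles on $\p\Phi$, so the number of triangles interior to $\Phi$ is at least
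$$2(v+q-3)-(v-2)=f_0(\Phi)-4+p+2q .$$

Substitute these counts in \eqref{ball}. By \eqref{flags}, the terms that do not involve new vertices add up to
$$10f_0(P)+\sum_\Phi\big(f_0(\Phi)-4\big)-\sum_Fw_F(n_F-2)=10f_0(P)-2f_3(P)-2a(P).$$
A new vertex contributes $20$ if it is interior to $P$, and $12$ if it is interior to a facet. If it is interior to a $2$--face $F$, it contributes $10+2-2w_F\ge6$.

Finally, consider a new vertex on an edge $e$ of $P$. The edge lies in equally many facets and $2$--faces. So the vertex contributes $10-2\alpha$, where $\alpha$ is the number of acute dihedral angles of $P$ at $2$--faces containing $e$. The link of $e$ is a convex spherical polygon, and its exterior angles add up to less than $2\pi$. Hence $\alpha\le3$, and the contribution is at least $4$. Altogether,
$$20\ \ge\ 10f_0(P)-2f_3(P)-2a(P)+4s_1+6s_2+12s_3+20s_4,$$
which is \eqref{ineq}.
\end{proof}

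\section{Acute and rich triangulations of $\R^4$}\label{space}

The main result of this section makes no assumption on angles.

\begin{theorem}\label{general}
Let $\tau$ be a triangulation covering $B_2$. Suppose that the simplices meeting $B_2$ have distortion at most $D$, and that at most $b$ interior triangles meeting $B_2$ have degree less than $5$. Then at most $C(D+b)$ simplices meet $B_1$.
\end{theorem}

To apply it, we relate distortion to angles. The two identities in the next proof are standard in the geometry of simplices \cite{Fie}.

\begin{lemma}\label{shape}
A $4$--simplex with all dihedral angles at most $\pi/2-\eps$ has distortion at most $192/\sin^3\eps$.
\end{lemma}

\begin{proof}
Let $v_i$ be the vertices, $h_i$ the altitudes, and $g_i$ the gradients of the barycentric coordinates. Put $s=\sin\eps$ and $c_{ij}=-\langle g_i,g_j\rangle$, so that $c_{ij}\ge s/(h_ih_j)$ for $i\ne j$. For every vector $u$ we have $u=\sum_i\langle u,v_i\rangle g_i$, and also $\sum_ig_i=0$. Hence
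$$h_j^{-2}=\sum_{i\ne j}c_{ij},\qquad|u|^2=\sum_{i<j}c_{ij}\,\langle u,v_i-v_j\rangle^2 .$$
The first identity gives $h_j\le h_i/s$. The second, with $u=v_i-v_j$, gives $|v_i-v_j|^2\le h_ih_j/s\le h_i^2/s^2$. So every altitude is at least $s\delta/2$, where $\delta$ is the diameter. Starting from a longest edge and adding one vertex at a time, we find that the volume is at least $\delta(s\delta/2)^3/24$.
\end{proof}

Taking $b=0$ in Theorem~\ref{general}, we obtain the upper bound in Theorem~\ref{C}.

\begin{cor}[part of Theorem \ref{C}]\label{count}
If a triangulation with dihedral angles at most $\pi/2-\eps$ covers $B_2$, then at most $C\eps^{-3}$ of its simplices meet $B_1$.
\end{cor}

\begin{cor}\label{cube}
If a triangulation of the $4$--cube has $N$ simplices, then at least $cN$ of them are not acute.
\end{cor}

\begin{proof}
Let $q$ simplices be non-acute, and extend the triangulation to $\R^4$ by reflections. Each triangle of degree less than $5$ lies in a non-acute simplex, and a simplex has ten triangles. Apply Theorem~\ref{general}, rescaled, to $B_R\subset B_{2R}$. Dividing by $\vol B_R$ and letting $R\to\infty$ gives $N\le160\,Cq$.
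\end{proof}

The proof of Theorem~\ref{general} rests on an isoperimetric inequality. The one in \cite[Proposition 5.7]{KPP} counts vertices, and its constant depends on the shapes of the simplices. We need one that counts simplices and has an absolute constant. The next lemma makes this possible. A \emph{gallery} is a sequence of top-dimensional simplices in which consecutive ones share a facet.

\begin{lemma}\label{600}
There is an absolute constant $\ell$ with the following property. Let $\sigma$ be a tetrahedron of a triangulated $3$--sphere $L$. Suppose that all edges of all tetrahedra reachable from $\sigma$ by galleries of length at most $\ell$ have degree $5$. Then $L$ has at most $600$ tetrahedra.
\end{lemma}

\begin{proof}
Fix a facet $\sigma_0$ of the $600$--cell, and a bijection from its vertices to those of $\sigma$. By crossing corresponding triangles, we lift each gallery starting at $\sigma_0$ to a gallery in $L$ starting at $\sigma$. The lift carries a bijection between the vertices of the two last tetrahedra.

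Consider two moves on galleries: inserting or deleting a backtrack, and inserting or deleting a circuit around an edge. The first does not change the end of the lift or the bijection. Nor does the second, provided that the corresponding edge of $L$ has degree $5$.

For each facet $\sigma'$ of the $600$--cell, fix a gallery $\gamma(\sigma')$ from $\sigma_0$ to $\sigma'$. The $2$--skeleton of the dual $120$--cell is simply connected. So for each facet $\sigma''$ adjacent to $\sigma'$, a finite sequence of moves turns $\gamma(\sigma')$ followed by $\sigma''$ into $\gamma(\sigma'')$. Fix such sequences, and let $\ell$ be the largest length of a gallery occurring in them.

Under the hypothesis, the ends of the lifts of the $600$ galleries $\gamma(\sigma')$ form a set closed under adjacency. This set therefore contains all tetrahedra of $L$.
\end{proof}

We keep the notation $X$ and $N_j$ of Section~\ref{DS}.

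\begin{proposition}\label{iso}
Let $A$ be a finite set of interior vertices of a triangulation in $\R^4$. Put $M=N_2+N_3+N_4$. Let $b$ be the number of triangles of degree less than $5$ with at least two vertices in $A$. Then $N_5\le C(M+b)$.
\end{proposition}

\begin{proof}
We first bound $\chi(X)$, by an argument close to \cite[Lemma 5.4]{KPP}. Let $Y$ be the closure of $\R^4\setminus X$, and let $W=X\cap Y$. Since $H_2(\R^4)=0$, the Mayer--Vietoris sequence shows that $H_2(W)\to H_2(X)$ is onto. Every triangle of the subcomplex $W$ lies in a simplex with three or four vertices in $A$. Hence $\mathrm{rk}\,H_2(X)\le N_3+4N_4$.

Let $A'\subset A$ be the set of vertices that are not isolated in $X$. Then $X$ has at most $|A|-|A'|/2$ components. As $H_4(X)=0$, we get
$$\chi(X)\le|A|-|A'|/2+N_3+4N_4 .$$
Let $E$ be the sum of $\max\{k(t)-5,0\}$ over the triangles with at least two vertices in $A$. All these triangles have degree at least $3$, so Lemma~\ref{identity} yields
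\begin{equation}\label{budget}
10\,|A'|+2E\ \le\ 80M+4b .
\end{equation}
Note also that at most $6E+4b$ simplices contain a triangle of $X$ of degree different from~$5$.

Let $T$ be a simplex of $X$, and let $x$ be a vertex of $T$, so that $x\in A'$. Consider the simplices reachable from $T$ by galleries of length at most $\ell$ in the star of $x$. One of the following holds.
\begin{itemize}
\item One of them is not in $X$. The first such simplex along a gallery has exactly four vertices in $A$.
\item All are in $X$, and one contains a triangle of degree different from $5$.
\item Lemma~\ref{600} applies to the link of $x$, so $x$ lies in at most $600$ simplices.
\end{itemize}
At most $6^\ell$ simplices are within gallery distance $\ell$ of a given one. Therefore
$$N_5\le6^\ell(N_4+6E+4b)+600\,|A'|,$$
and \eqref{budget} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
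We use a length--area argument and a standard iteration. For $1\le r<2$, let $n(r)$ be the number of simplices meeting $B_r$, and let $x(r)$ be the number meeting the sphere $\p B_r$. Apply Proposition~\ref{iso} to the set of vertices in the interior of $B_r$. Then $M\le x(r)$ and $n(r)=N_5+x(r)$, so
$$n(r)\le C_1\big(x(r)+b\big).$$
If $n(1)\le2C_1b$, we are done. Otherwise $n(r)\le2C_1x(r)$ for all $r\in[1,2)$.

For a simplex $T$ meeting $B_2$, put $\delta_T=\min\{\diam T,1\}$. Then $T\cap B_3$ contains a homothetic copy of $T$ of diameter $\delta_T$, whose volume is at least $\delta_T^4/D$. Hence $\sum_T\delta_T^4\le D\vol B_3$. For $1\le r<r'<2$, H\"older's inequality now gives
$$(r'-r)\,n(r)\le2C_1\int_r^{r'}x(t)\,dt\le2C_1\sum_{T\cap B_{r'}\ne\emptyset}\delta_T\le C_2\,D^{1/4}\,n(r')^{3/4}.$$

Put $y_j=n(2-2^{-j})/(C_2^4D)$ for $j\ge0$. The last inequality says that $y_j\le2^{j+1}y_{j+1}^{3/4}$. The sequence $y_j$ is bounded, because $\tau$ is locally finite. Iterating, and using $\sum_{j\ge0}(j+1)(3/4)^j=16$, we obtain $y_0\le2^{16}$.
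\end{proof}

We turn to Theorem~\ref{D}.

\begin{theorem}[part of Theorem \ref{D}]\label{rate}
Every rich triangulation of $\R^4$ satisfies $D(R)\ge\exp(c\sqrt{\log R})$ for all large $R$. If the triangulation is acute, then for all large $R$ some simplex meeting $B_R$ has a dihedral angle larger than $\pi/2-\exp(-c\sqrt{\log R})$.
\end{theorem}

\begin{proof}
Write $D=D(R)$, and note that $D\ge24$. Let $p(r)$ be the number of simplices contained in the interior of $B_r$. For $r\le R$, apply Proposition~\ref{iso} to the vertices in the interior of $B_r$. It provides at least $p(r)/C$ further simplices that have at least two vertices there.

Such a simplex $T$ has an edge shorter than $2r$. So $\vol T\le2r(\diam T)^3/24$, and hence $\diam T\le Dr/12$. In particular $T$ lies in the interior of $B_{Dr}$. Therefore
$$p(Dr)\ge(1+1/C)\,p(r).$$

Fix $r_0$ with $p(r_0)\ge1$, and for $R>2r_0$ let $j=\lfloor\log(R/2r_0)/\log D\rfloor$. Then $p(R/2)\ge(1+1/C)^j$. On the other hand, $p(R/2)\le CD$ by Theorem~\ref{general}, rescaled. Thus $j\le C\log D$, and so
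$$\log(R/2r_0)\le(j+1)\log D\le C(\log D)^2 .$$
This proves the first assertion. The second follows from Lemma~\ref{shape}.
\end{proof}

\begin{theorem}[part of Theorem \ref{D}]\label{example}
There is a rich triangulation of $\R^4$ with $D(R)\le\exp(C\sqrt{\log R})$ for all large $R$.
\end{theorem}

\begin{proof}
We start from the honeycomb $\{3,3,3,5\}$ of hyperbolic $4$--space \cite{Cox}. It consists of congruent regular simplices, five around each triangle. Its quotients are the basic examples of closed flag-no-square $4$--manifolds \cite{PS,KNS}. We stretch it radially onto $\R^4$.

Use the hyperboloid model in $\R\times\R^4$, with coordinates $(t,y)$, Lorentz form $\langle\cdot,\cdot\rangle$ and base point $o=(1,0)$. A vertex $v$ at distance $d_v$ from $o$ has $t=\cosh d_v$ and $|y|=\sinh d_v$. The cones over the simplices fill the open cone $\{t>|y|\}$. Let $w$ be the function on it that is linear on each simplicial cone and has $w(v)=\exp(-d_v^2)$ at the vertices. Define
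$$\psi\colon\mathbb H^4\to\R^4,\qquad\psi(t,y)=y/w(t,y).$$
This map is continuous, and sends each simplex onto the convex hull of the images of its vertices.

\medskip\noindent\textbf{Step 1.}
We show that $\psi$ is injective. Let $T$ have vertices $v_0,\dots,v_4$, and put $t_i=\cosh d_{v_i}$ and $w_i=w(v_i)$. Let $\lambda$ be the edge length of the honeycomb, and $\gamma=\cosh\lambda>1$. Write $o=\sum\beta_iv_i$. Taking Lorentz products with the $v_i$ gives $t_i=\gamma\sum_j\beta_j-(\gamma-1)\beta_i$. Hence
$$(\gamma-1)\beta_i=\kappa\bar t-t_i,\qquad\text{where}\quad\bar t=\tfrac15\sum_j t_j\ge1,\quad\kappa=\frac{5\gamma}{4\gamma+1}>1 .$$
As $w_i$ is a decreasing function of $t_i$, Chebyshev's sum inequality gives $\sum(\bar t-t_i)w_i\ge0$. So on the cone over $T$,
\begin{equation}\label{monotone}
\frac{\p w}{\p t}=\sum_i\beta_iw_i\ \ge\ \frac{\kappa-1}{\gamma-1}\,\max_iw_i\ >\ 0 .
\end{equation}
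Thus $(t,y)\mapsto(w,y)$ is injective. It is positively homogeneous, so $\psi$ is injective too.

\medskip\noindent\textbf{Step 2.}
Put $d=\min_id_{v_i}$. A point $z\in T$ has the form $\sum\mu_iv_i$ with $\mu_i\ge0$. Since $-\langle z,z\rangle=1$ and $-\langle v_i,v_j\rangle\ge1$, we have $\sum\mu_i\le1$. So $w(z)\le\exp(-d^2)$. Also, $z$ is at distance at least $d-\lambda$ from $o$. Consequently,
\begin{equation}\label{far}
|\psi(z)|\ge\exp(d^2)\qquad\text{whenever }d\ge\lambda+1 .
\end{equation}
In particular $\psi$ is proper. By invariance of domain, it is a homeomorphism onto $\R^4$. The images of the simplices therefore form a rich triangulation of $\R^4$.

\medskip\noindent\textbf{Step 3.}
The number $|\det(v_0,\dots,v_4)|$ is the same for all simplices. By \eqref{monotone},
$$24\vol\psi(T)=|\det(v_0,\dots,v_4)|\;\frac{\p w/\p t}{w_0\cdots w_4}\ \ge\ c\exp(4d^2).$$
Moreover, $\diam\psi(T)\le2\exp\big((d+\lambda)+(d+\lambda)^2\big)$. So the distortion of $\psi(T)$ is at most $\exp(C(d+1))$. If $\psi(T)$ meets $B_R$, then $d\le\max\{\lambda+1,\sqrt{\log R}\}$ by \eqref{far}. This gives the required bound.
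\end{proof}

\section{Final remarks and open problems}

\subsection{}\label{open rate}
K\v r\'\i\v zek \cite{Kri} conjectured that $\R^4$ has no acute triangulation, while the authors of \cite{KPP} conjectured that it has one. We construct no such triangulation here. We expect that there is one whose dihedral angles in $B_R$ stay below $\pi/2-\exp(-C\sqrt{\log R})$ for large $R$, but we have not been able to prove this. Theorem~\ref{example} shows that a faster rate cannot be derived from richness and distortion alone.

\subsection{}
When right angles are allowed and pieces need not meet face-to-face, there is no obstruction: every simplex can be dissected into orthoschemes \cite{Orth}. We do not know whether the $4$--cube can be dissected into acute simplices. Theorem~\ref{A} does extend to some dissections that are not face-to-face. Put
$$\delta(P)=5f_0(P)-f_3(P)-a(P)-10 .$$

\begin{proposition}
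If a hyperplane cuts a convex $4$--polytope $P$ into $P_1$ and $P_2$, then $\delta(P)\le\delta(P_1)+\delta(P_2)$.
\end{proposition}

\begin{proof}
Let the section $Q$ have $v$ vertices, of which $v'$ are not vertices of $P$. Let $m$ facets of $P$ be cut. Passing from $P$ to the pair $P_1,P_2$ increases $f_0$ by $v+v'$ and $f_3$ by $m+2$.

Consider the increase in $a$. Cutting a $2$--face raises the sum of $n_F-2$ over its pieces by the number of new vertices on it. Each new vertex lies in at most three $2$--faces of $P$ with acute angle, so these faces account for at most $3v'$. A $2$--face $F$ of $Q$ accounts for at most $2(n_F-2)$. If $F$ is the section of one of the $m$ facets, then its two dihedral angles are supplementary, and it accounts for at most $n_F-2\le2(n_F-2)-1$. So $a$ increases by at most $3v'+2(2v-4)-m$. Therefore
$$\delta(P_1)+\delta(P_2)-\delta(P)\ge v+2v'-4\ge0 .\qedhere$$
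\end{proof}

Suppose now that $P$ is divided by successive hyperplane cuts, each applied to one piece, and that every final piece has an acute triangulation. These triangulations need not match. By Theorem~\ref{A} and the proposition, $\delta(P)\le0$. Hence the $4$--cube, the $16$--cell, the $24$--cell and the $120$--cell have no acute dissections of this kind.

\subsection{}
Inequality \eqref{ineq} is only claimed to be a necessary condition, and the decision procedure of Corollary~\ref{finite} is far from practical. For a polytope with no acute dihedral angle, the inequality requires $f_3\ge5f_0-10$. It would be interesting to describe the polytopes in this range that do have acute triangulations.

\subsection{}
The constants coming from Lemma~\ref{600} are very large. We do not know the best constant in Corollary~\ref{cube}, that is, the infimum of the proportion of non-acute simplices over all triangulations of the $4$--cube.

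\end{document}
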